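\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\def\Br{{\rm Br}}
\def\Pic{{\rm Pic}}
\def\Gal{{\rm Gal}}
\def\Hom{{\rm Hom}}
\def\ind{{\rm ind}}
\def\H{{\rm H}}
\def\Ga{\Gamma}
\def\ov{\overline}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\O{{\cal O}}
\def\fA{{\mathfrak A}}
\def\fp{{\mathfrak p}}
\def\fL{{\mathfrak L}}

\title{On the Brauer group of diagonal surfaces\\ of prime power degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=15pt
\maketitle

\begin{abstract}
Ieronymou, Skorobogatov and Zarhin gave a condition under which a diagonal
quartic surface over $\Q$ has no transcendental Brauer classes. We extend it
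to diagonal surfaces of every prime power degree $p^n$. For $p\geq 5$ we show
that the transcendental Brauer group is always killed by $2$. For large $p$
we determine this group completely, and obtain the sharp bound $2^{6n}$ for
its order. The proofs use congruences for Jacobi sums and a theorem of
Kurihara on the class group of $\Q(\mu_p)$.
\end{abstract}

\noindent{Mathematics Subject Classification: 14F22, 11D41, 11L05, 11R18}

\section*{Introduction}

Consider the diagonal surface $D\subset\P^3_\Q$ of degree $d\geq 4$,
\begin{equation}
a_0x_0^d+a_1x_1^d+a_2x_2^d+a_3x_3^d=0, \label{D}
\end{equation}
with $a_0=1$ and $a_1,a_2,a_3\in\Q^*$. Its transcendental Brauer group is
$\Br(D)/\Br_1(D)$, where $\Br_1(D)$ consists of the classes that vanish on
$\ov D=D\times_\Q\ov\Q$.

For $d=4$, Ieronymou, Skorobogatov and Zarhin \cite{ISZ} proved that this
group is zero unless $2$, $3$ or $5$ lies in the subgroup of $\Q^*$ generated
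by $-1$, $4$, the $a_i$ and $\Q^{*4}$. They also proved that it is killed by
$2^{10}\cdot3\cdot5$. The quartic case has since been settled, by Ieronymou
and Skorobogatov \cite{IS} for odd torsion and by Gvirtz and Skorobogatov
\cite{GS} for $2$-primary torsion. The method of \cite{GS} applies in principle
to any single degree with the help of a computer, and the introduction to
\cite{GS} reports that Gvirtz has applied it in degrees $5$ and $6$. In
arbitrary degree the group is known to vanish for the generic diagonal
surface, whose coefficients are independent variables \cite{GS2}. Here we
treat all rational coefficients and infinitely many degrees at once.

Let $d=p^n$ be a prime power. Let $L_D$ be the field
$\Q(\mu_{p^\infty},\sqrt[d]{a_1},\sqrt[d]{a_2},\sqrt[d]{a_3})$, with
$\sqrt[d]{p}$ adjoined as well if $p\geq5$. Let $H_D\subset\Q^*$ be the group
of numbers that become $p$-th powers in $L_D$ (fourth powers if $p=2$). By
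Kummer theory, for $d=4$ this is the subgroup used in \cite{ISZ}, and for
$d=p\geq5$ it is generated by $p$, the $a_i$ and $\Q^{*p}$. Put
$$\Sigma_d=\left\{\begin{array}{ll}
\{2,3,5\}&\text{if } d=4,\\
\{2,5,9,18\}&\text{if } d=2^n\geq8,\\
\{2,3,6,12\}&\text{if } d=3^n,\\
\{2\}&\text{if } d=p^n,\ p\geq5.
\end{array}\right.$$
The first main result, Corollary \ref{main}, is that
$$\Sigma_d\cap H_D=\emptyset\quad\Longrightarrow\quad \Br(D)=\Br_1(D).$$
The case $d=4$ is the main theorem of \cite{ISZ}.

The second main result, Corollary \ref{exact}, needs no condition on the
coefficients. If $p\geq 5$, then $\Br(D)/\Br_1(D)$ is killed by $2$, although
the corank of $\Br(\ov D)$ grows like $d^3$. Moreover, there is an absolute
constant $p_0$ such that for $p\geq p_0$
$$\Br(D)/\Br_1(D)\simeq(\Z/2)^{r},$$
where $r$ is the number of triples $(i,j,m)$ such that
\begin{equation}
i,j\in\{0,1,2,3\},\quad i\neq j,\quad 1<m\mid d,\quad
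64\,a_0a_1a_2a_3\cdot a_i/a_j^5\in\Q^{*m}. \label{r}
\end{equation}
In this range $r\leq 6n$, with equality for the surface
\begin{equation}
x_0^d+64\,(x_1^d+x_2^d+x_3^d)=0. \label{E}
\end{equation}
It follows that the transcendental Brauer groups of diagonal surfaces over
$\Q$ of all prime degrees have uniformly bounded order.

One would like to have the criterion in every degree, but it does not extend:
the Fermat surface of degree $15$ already has a transcendental class over
$\Q$. For arbitrary $d$ we show that the prime-to-$d$ part of
$\Br(D)/\Br_1(D)$ is killed by $210$, and that this is optimal
(Theorem \ref{210}). Theorem \ref{nf} gives a bound over number fields which
depends only on the degree of the field.

Three questions remain open. Our proof gives no value for $p_0$, which must
exceed $7$. We do not bound the $p$-primary torsion when $p\leq3$ and
$p\in H_D$. Nor do we treat the primes dividing $d$ when $d$ is not a prime power.

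The proof in \cite{ISZ} uses a Kummer surface structure and the explicit
algebras of \cite{Ier}, both special to quartics. In higher degree the main
difficulty is the prime $p$, because $\Br(\ov D)$ can have Galois invariant
$p$-torsion and one has to show that it does not descend. We do this by
finding one Galois automorphism $\sigma$ such that the image of $\sigma-1$ on
$p$-adic cohomology contains the whole transcendental lattice. For $p\geq5$ its
existence follows from Kurihara's theorem \cite{Ku}. The view of the Galois
action as multiplication by an element of a group ring comes from the work of
Ihara \cite{Ih} and Anderson \cite{An} on Fermat curves. The congruence modulo
$(1-\zeta_p)^4$ that we need goes back to Iwasawa \cite{Iw}; for the related
problem of torsion on Fermat Jacobians see Gross and Rohrlich \cite{GR} and
Greenberg \cite{Gr}. A prime $\ell\nmid d$ is handled by restricting to inertia
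at $\ell$, which leads to a problem about expansions in base $\ell$.

\section{Brauer group and diagonal automorphisms}

In this section the $a_i$ may lie in any number field $k\subset\ov\Q\subset\C$.
We write $\Ga_k=\Gal(\ov\Q/k)$.

The group $G=\mu_d^4/\mu_d$ acts on $\ov D$. It is generated by
$u_0,\ldots,u_3$, where $u_i$ multiplies $x_i$ by $\exp(2\pi\sqrt{-1}/d)$.
We identify its characters with the vectors
$\alpha\in(\frac1d\Z/\Z)^4$ with sum zero, by
$\alpha(u_i)=\exp(2\pi\sqrt{-1}\alpha_i)$. Let $\fA$ be the set of those with
all $\alpha_i\neq0$. The {\em level} of $\alpha$ is its order, always denoted by $m$.

For $y\in\R/\Z$ put $B(y)=y-\frac12$ if $0<y<1$, and $B(0)=0$. For
$\alpha\in\fA$ and $t\in(\Z/m)^*$ put
$$e_\alpha(t)=\sum_{i=0}^3B(t\alpha_i)\ \in\ \{-1,0,1\}.$$
Call $\alpha$ {\em transcendental} if $e_\alpha$ is not identically zero, and
{\em decomposable} if two of its entries are opposite. A transcendental
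character is indecomposable and has level $m\geq4$. The decomposable
characters are those which vanish on
$$\Pi=(u_0u_1-1)(u_0u_2-1)(u_0u_3-1)\in\Z[G].$$

We use three known facts.

\medskip

(A) Let $P\subset\H^2(D_\C,\Z(1))$ be the primitive lattice, and let
$\phi(u)=1+u+\cdots+u^{d-1}$. As a $G$-module, $P$ is isomorphic to
$$R=\Z[G]/(\phi(u_0),\phi(u_1),\phi(u_2),\phi(u_3)),$$
and $P\otimes\C$ is the sum of the characters in $\fA$, each occurring once
(\cite{Ph}, \cite[Lemma 2.1]{GS}). If $T\subset P$ is the orthogonal complement
to $\Pic(\ov D)$, then $T\otimes\C$ is the sum of the transcendental characters
\cite{Sh}. The cup-product identifies the map
$\H^2(\ov D,\Q/\Z(1))\to\Br(\ov D)$ with the restriction map
$\Hom(\H^2(D_\C,\Z(1)),\Q/\Z)\to\Hom(T,\Q/\Z)$, see \cite[\S1.1]{GS}.

\medskip

(B) For $\alpha\in\fA$ write $\alpha_i=m_i/m$ with $0<m_i<m$, and put
$$K=\Q(\mu_m),\qquad \O=\Z[\mu_m],\qquad A=\prod a_i^{m_i}.$$
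Let $\fp$ be a prime of $kK$, prime to $d$ and to the $a_i$, with residue field
$\F_q$. Let $\chi=\chi_\fp$ be its $m$-th power residue character. Let
$g(\chi^a)$ denote the Gauss sum with respect to a fixed non-trivial additive
character of $\F_q$. Define
$$j_\alpha(\fp)=q^{-2}\prod_{i=0}^3g(\chi^{m_i}),\qquad
\psi_\alpha(\fp)=j_\alpha(\fp)\,\chi(A)^{-1}.$$
By Weil \cite{W1} (see also \cite[\S2]{GS}), $\Ga_{kK}$ acts on the
$\alpha$-eigenspace of $\H^2(\ov D,\ov\Q_\ell(1))$ through a character
$\Ga_{kK}\to(\O\otimes\Z_\ell)^*$ that sends Frobenius at $\fp\nmid\ell$ to
$\psi_\alpha(\fp)$. (If $m<d$, the eigenspace is pulled back from the surface
of degree $m$ with the same coefficients. A change of conventions replaces
the character by its inverse, which affects nothing below.) We denote this
character also by $\psi_\alpha$, and by $j_\alpha$ when all $a_i=1$.

\medskip

(C) Let $\sigma_t\in\Gal(K/\Q)$ raise the elements of $\mu_m$ to the power $t$,
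and put $\theta=\sum_te_\alpha(t)\sigma_t^{-1}$. Extend $j_\alpha$
multiplicatively to ideals. By Weil \cite{W2} and the Hasse--Davenport relation,
$$j_\alpha((\beta))=({\rm N}_{kK/K}\,\beta)^{-\theta}$$
for every integer $\beta$ of $kK$ with $\beta\equiv1\bmod m^2$.

\begin{prop} \label{p1}
Let $k=\Q$ and let $\ell\nmid d$ be a prime. For a transcendental character
$\alpha$ let $s(\alpha)$ be the largest $s\geq0$ such that
$\psi_\alpha\equiv1\bmod\ell^s$. Then the $\ell$-primary part of
$\Br(D)/\Br_1(D)$ is isomorphic to $\bigoplus\Z/\ell^{s(\alpha)}$, where the sum
is over the $(\Z/d)^*$-orbits of transcendental characters.
\end{prop}
{\em Proof} Note that $s(\alpha)$ is finite, since $\theta\neq0$.
The ring $\Z_\ell[G]$ is a product of rings $\O\otimes\Z_\ell$, one for each
orbit of characters, and the corresponding idempotents are Galois invariant.
Hence $\H^2(\ov D,\Q_\ell/\Z_\ell(1))$ is a direct sum of Galois modules
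$W_\alpha$ indexed by the orbits. By (A), for transcendental $\alpha$ we have
$W_\alpha\simeq\O\otimes\Q_\ell/\Z_\ell$ as $\O$-modules, and the sum of these
$W_\alpha$ maps isomorphically onto the $\ell$-primary part of $\Br(\ov D)$.

We have $\H^1(\ov D,\Q_\ell/\Z_\ell(1))=0$ and $\H^3(\Q,\Q_\ell/\Z_\ell(1))=0$.
By the Hochschild--Serre spectral sequence, every invariant element of
$W_\alpha$ comes from $\H^2(D,\Q_\ell/\Z_\ell(1))$, and so gives an element of
$\Br(D)$. Thus the group in question is $\bigoplus W_\alpha^{\Ga_\Q}$.

By (B), $W_\alpha^{\Ga_K}$ is the submodule killed by the ideal of
$\O\otimes\Z_\ell$ generated by the values of $\psi_\alpha-1$. Since $\Ga_\Q$
acts semilinearly on $W_\alpha$, this ideal is stable under $\Gal(K/\Q)$.
As $\ell$ is unramified in $K$, it is generated by $\ell^{s(\alpha)}$. So
$W_\alpha^{\Ga_K}$ is free of rank one over $\O/\ell^{s(\alpha)}$. This ring is a
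Galois extension of $\Z/\ell^{s(\alpha)}$ with group $\Gal(K/\Q)$, and Galois
descent gives $W_\alpha^{\Ga_\Q}\simeq\Z/\ell^{s(\alpha)}$. QED

\begin{prop} \label{p2}
Let $d=p^n$. Let $\sigma\in\Ga_k$ fix $\mu_{p^\infty}$ and all $\sqrt[d]{a_i}$.
Suppose that for some indecomposable $\alpha\in\fA$ the $p$-adic number
$(j_\alpha(\sigma)-1)/\alpha(\Pi)$ is a unit. Then $\Br(D)/\Br_1(D)$ has no
$p$-torsion.
\end{prop}
{\em Proof} Identify $P\otimes\Z_p$ with the local ring $R_p=R\otimes\Z_p$.
By Theorem \ref{tf} of the Appendix, $R_p/\Pi R_p$ is torsion free. Hence every
element of $R_p$ on which all decomposable characters vanish lies in $\Pi R_p$.
In particular, $T\otimes\Z_p\subset\Pi R_p$.

Since $\sigma$ commutes with $G$, it acts on $R_p$ as multiplication by some
$b\in R_p$, and $\alpha'(b)=\psi_{\alpha'}(\sigma)=j_{\alpha'}(\sigma)$ for all
$\alpha'\in\fA$. If $\alpha'$ is decomposable, then $j_{\alpha'}(\fp)$ is a fixed
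power of $\chi_\fp(-1)$, so $j_{\alpha'}(\sigma)=1$. Therefore $b-1=\Pi c$ for
some $c\in R_p$. By assumption $\alpha(c)$ is a unit, so $c$ is a unit. We obtain
$$T\otimes\Z_p\subset\Pi R_p=(\sigma-1)(P\otimes\Z_p).$$

An element of $\Br(D)$ killed by $p^s$ lifts to $\H^2(D,\mu_{p^s})$, and so defines
a $\sigma$-invariant homomorphism $\H^2(\ov D,\Z_p(1))\to\Z/p^s$. This
homomorphism vanishes on the image of $\sigma-1$, hence on $T$. By (A), our
element has zero image in $\Br(\ov D)$. QED

\section{On congruences for Jacobi sums}

We keep the notation of (B). For a prime $\ell\nmid q$ and a non-trivial
character $\chi$ of order prime to $\ell$ we have
\begin{equation}
g(\chi)g(\chi^{-1})=\chi(-1)q,\qquad
g(\chi)^\ell\equiv\chi(\ell)^{-\ell}g(\chi^\ell)\bmod\ell. \label{gauss}
\end{equation}
In particular, $g(\chi)$ is invertible modulo $\ell$.

\begin{lem} \label{list}
{\rm (a)} If $\alpha=(1,1,2,-4)/m$ with $m\geq5$ odd, then
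$j_\alpha\equiv\chi(64)^{-1}\bmod2$.

{\rm (b)} If $\alpha=(1,1,1,-3)/m$ with $m\geq4$, then
$j_\alpha\equiv q^{-1}\chi(-27)^{-1}\bmod3$.

{\rm (c)} If $\alpha=(1,1,1,1)/4$, then $j_\alpha\equiv\chi(-3)^{-1}\bmod3$ and
$j_\alpha\equiv\chi(5)\bmod5$.
\end{lem}
{\em Proof} The congruence in (\ref{gauss}) is obtained by raising each term of
$g(\chi)$ to the power $\ell$, so it holds whenever $\chi^\ell$ is non-trivial.

(a) Modulo $2$ we have
$g(\chi)^2g(\chi^2)\equiv\chi(2)^{-2}g(\chi^2)^2\equiv\chi(2)^{-6}g(\chi^4)$.
Now multiply by $g(\chi^{-4})$.

(b) Multiply $g(\chi)^3\equiv\chi(3)^{-3}g(\chi^3)\bmod 3$ by $q^{-2}g(\chi^{-3})$.

(c) The first congruence follows from (b) and $q\equiv\chi^2(-3)\bmod3$. The
second follows from $g(\chi)^4\equiv\chi(5)^{-1}$ and $q^2\equiv\chi^2(5)\bmod5$.
QED

\medskip

All these characters are transcendental, since $e_\alpha(1)=-1$.

We first study congruences at a prime $p$ dividing the level. For $p\geq5$ let
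$\zeta$ be a primitive $p$-th root of unity, and put
$\eta=\prod_{a=1}^{p-1}(1-\zeta^a)^{a^2}$. Define $\rho_p$ and $\alpha$ by the table
$$\begin{array}{c|ccc}
&p=2&p=3&p\geq5\\ \hline
\rho_p&\sqrt[4]{2}&\sqrt[3]{3}&\sqrt[p]{\eta}\\
\alpha&(1,1,1,1)/4&(1,1,1,-3)/9&(1,1,2,-4)/p
\end{array}$$

\begin{prop} \label{unit}
If $\sigma\in\Ga_\Q$ fixes $\mu_{p^\infty}$ and moves $\rho_p$, then
$(j_\alpha(\sigma)-1)/\alpha(\Pi)$ is a $p$-adic unit.
\end{prop}
{\em Proof} By continuity and Chebotarev's theorem we can replace $\sigma$ by
Frobenius at a prime of $K$ of degree one, with $q\equiv1\bmod8$ if $p=2$. Write
$J(\chi)=\sum_{x\neq0,1}\chi(x(1-x))=g(\chi)^2/g(\chi^2)$.

The case $p=2$. Here $\alpha(\Pi)=-8$ and $j_\alpha=J(\chi)^2/q$. By classical
results of Gauss (see \cite{BEW}), $J(\chi)=a+b\sqrt{-1}$ with $a^2+b^2=q$ and
$4\mid b$, and $2$ is a fourth power modulo $q$ if and only if $8\mid b$. So
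in our case $j_\alpha-1=2b\sqrt{-1}/(a-b\sqrt{-1})$ is $8$ times a unit.

The case $p=3$. Here $\alpha(\Pi)$ generates the ideal $(\sqrt{-3})$. By Lemma
\ref{list} (b), $j_\alpha$ is congruent modulo $3$ to $\chi(3)^{-3}$, which is a
primitive cube root of unity. So $j_\alpha-1$ generates the same ideal.

The case $p\geq5$. Here $\alpha(\Pi)$ generates $(1-\zeta)^3$, and
$j_\alpha=J(\chi)J(\chi^2)/q$. We compute in
$\O/(1-\zeta)^4=\F_p[z]/(z^4)$, where $\zeta=\exp(z)$. Write
$\chi(x)=\zeta^{\ind(x)}$. For $1\leq v\leq3$ we have in $\F_p$
$$\sum_{x\neq0,1}\ind(x)^v=0,\qquad
\sum_{x\neq0,1}\ind(x)^v\,\ind(1-x)=\sum_{a=1}^{p-1}a^v\,\ind(1-\zeta^a).$$
The second formula holds because the product of $1-x$ over the roots of
$x^{(q-1)/p}=\zeta^a$ is $1-\zeta^a$. For $v=2$ its right hand side is
$\ind(\eta)$. For $v=1$, pairing $a$ with $-a$ shows that it is
$\frac12\ind(\zeta)\sum a^2=0$. Expanding
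$\exp(z\,\ind(x)+z\,\ind(1-x))$ we find $-J(\chi)=1-\ind(\eta)z^3$. To get
$J(\chi^2)$ we replace $z$ by $2z$. Hence $j_\alpha=1-9\,\ind(\eta)z^3$, and
$\ind(\eta)\neq0$ by assumption. QED

\begin{lem} \label{kur}
Let $k$ be a number field, and let $p>2[k:\Q]+1$. Let $F$ be obtained from
$k(\mu_{p^\infty})$ by adjoining all $p$-power roots of elements of $k$. Then
$\rho_p\notin F$.
\end{lem}
{\em Proof} Let $\omega$ be the cyclotomic character modulo $p$. Modulo $p$-th
powers, $\eta$ generates the $\omega^{p-3}$-component of the group of
cyclotomic units of $\Q(\mu_p)$. Kurihara \cite{Ku} proved that the
$\omega^{p-3}$-component of the $p$-part of the class group of $\Q(\mu_p)$ is
trivial. By a theorem of Mazur and Wiles \cite[Thm.~15.7]{Wa}, the same
component of the $p$-part of the units modulo the cyclotomic units has the same
order, so is trivial too. Hence $\eta$ is not a $p$-th power in $\Q(\mu_p)$.

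By Kummer theory, $\Ga_\Q$ acts on $\Gal(\Q(\mu_p,\rho_p)/\Q(\mu_p))\simeq\Z/p$
through $\omega^3\neq1$. So $\rho_p$ has degree $p$ over the abelian field
$\Q(\mu_{p^\infty})$, and also over $k(\mu_{p^\infty})$ because $[k:\Q]<p$.
On the other hand, $\Ga_k$ acts on every quotient of order $p$ of
$\Gal(F/k(\mu_{p^\infty}))$ through $\omega$. Since $[k(\mu_p):k]>2$, we have
$\omega^3\neq\omega$ on $\Ga_k$. QED

\medskip

We now turn to primes not dividing the level. For the rest of this section $k=\Q$.
Given $\alpha$ and a prime $\ell\nmid m$, put
$$x(t)=\sum_{v\geq1}e_\alpha(\ell^vt)\,\ell^{-v},\qquad t\in(\Z/m)^*.$$
Clearly
\begin{equation}
|x(t)|\leq\frac1{\ell-1},\qquad e_\alpha(\ell t)=\ell x(t)-x(\ell t). \label{rec}
\end{equation}

\begin{prop} \label{digits}
Let $\alpha$ be transcendental, let $\ell\nmid m$, and suppose that
$\psi_\alpha\equiv1\bmod\ell$. Put $c=v_\ell(A)$ and $\gamma=-c/m\in\Q/\Z$. Then

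{\rm (a)} $x(t)\equiv t\gamma\bmod1$ for all $t\in(\Z/m)^*$;

{\rm (b)} $\psi_\alpha\not\equiv1\bmod\ell^2$;

{\rm (c)} the valuation of $A$ at any prime not dividing $m\ell$ is a multiple of $m$;

{\rm (d)} if $\ell\geq3$, then $\gamma\neq0$; if $\ell\geq5$, then either
$\gamma$ has order $4$ and $\ell=5$, or $\gamma$ has order $6$ and $\ell\leq7$.
\end{prop}
{\em Proof} Let $M$ be a sufficiently divisible integer prime to $\ell$. Let
$\beta\in\O$ be prime to $\ell$ and congruent to $1$ modulo $M$. By (C) and the
power reciprocity law,
\begin{equation}
\psi_\alpha((\beta))=\beta^{-\theta}\prod_{\lambda\mid\ell}\chi_\lambda(\beta)^{-c}.
\label{hecke}
\end{equation}

(a) Fix $\lambda\mid\ell$, with residue field of order $\ell^f$. Choose $\beta$
generating $(\O/\lambda)^*$ and congruent to $1$ modulo the other primes over
$\ell$. Modulo $\lambda$, the element $\sigma_t\sigma_u^{-1}(\beta)$ equals
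$\beta^{\ell^{f-v}}$ if $u=\ell^vt$ with $1\leq v\leq f$, and equals $1$ for all
other $u$. Applying $\sigma_t$ to (\ref{hecke}) and reducing modulo $\lambda$ gives
$$\sum_{v=1}^fe_\alpha(\ell^vt)\,\ell^{f-v}+ct\,\frac{\ell^f-1}{m}\equiv0
\bmod(\ell^f-1).$$
Now divide by $\ell^f-1$.

(b) For $\beta=1+\ell y$ with $y\in M\O$, the right hand side of (\ref{hecke}) is
$1-\ell\sum_te_\alpha(t)\sigma_t^{-1}(y)$ modulo $\ell^2$. The ring homomorphisms
$\O\to\O/\lambda$ induced by the $\sigma_t^{-1}$ are distinct, hence linearly
independent. Since some $e_\alpha(t)$ is $\pm1$, the sum is non-zero modulo
$\lambda$ for a suitable $y$.

(c) The character $j_\alpha$ is unramified outside $m\ell$, and $\mu_m$ injects
into $\O/\ell$. Hence $K(\sqrt[m]{A})/K$ is unramified outside $m\ell$.

(d) If $\ell\geq3$ and $\gamma=0$, then (a) and (\ref{rec}) give $x=0$ and
$e_\alpha=0$, a contradiction. Let $h>1$ be the order of $\gamma$. The largest
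distance from $t\gamma$ to $\Z$ is $\frac16$ for $h=6$, is $\frac14$ for $h=4$,
and is at least $\frac3{10}$ for all other $h$. It cannot exceed $1/(\ell-1)$. QED

\medskip

To go further we use a standard consequence of the non-vanishing of
generalised Bernoulli numbers, cf.~\cite{KR}.

\begin{lem} \label{bern}
Let $m>1$ be a power of $p$, and let $\nu:\frac1m\Z/\Z\to\Z$ be an odd function.
Suppose that $\sum_y\nu(y)B(ty)$, for $t\in(\Z/m)^*$, depends only on $t$ modulo
$m/p$. If $m=p$, then $\nu=0$. If $m>p$, then $\nu(y+\frac1p)=\nu(y)$ for all $y$
of order $m$.
\end{lem}
{\em Proof} Multiply the sum by $\ov\xi(t)$, where $\xi$ is an odd primitive
character modulo $m$, and sum over $t$. The result is zero, and the elements
$y$ of order less than $m$ contribute zero. Hence
$B_{1,\ov\xi}\sum_a\nu(a/m)\xi(a)=0$, and $B_{1,\ov\xi}\neq0$. So the odd function
$a\mapsto\nu(a/m)$ on $(\Z/m)^*$ is orthogonal to all primitive characters, and
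depends only on $a$ modulo $m/p$. QED

\medskip

Put $\nu_\alpha(y)=\#\{i:\alpha_i=y\}-\#\{i:\alpha_i=-y\}$, so that
$\sum_y\nu_\alpha(y)B(ty)=2e_\alpha(t)$. If $\alpha$ is indecomposable of odd prime
power level $m$, then $\nu_\alpha$ is positive exactly at the entries of $\alpha$.
There are at most four of these, and one has order $m$. Thus the lemma gives:
\begin{equation}
\text{if $p\geq5$, then $e_\alpha(t)$ is not a function of $t$ modulo $m/p$.}
\label{prim}
\end{equation}

\begin{prop} \label{pp}
In Proposition \ref{digits} assume that $m$ is a power of a prime $p$. Then
$\gamma\neq0$. If $p$ is odd, then $\ell=2$. If $p=2$, then either $\ell=3$, or
$\ell=5$ and $m=4$.
\end{prop}
{\em Proof} By Proposition \ref{digits} (d) it remains to exclude three cases.

The case $\ell=5$, $p=2$, $m\geq8$.

Here $\gamma$ has order $4$, so $x(t)=\pm\frac14$ depends only on $t$ modulo $4$.
By (\ref{rec}) the same is true of $e_\alpha(t)=4x(t)=\pm1$. Suppose that
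$e_\alpha(t)=\sum B(ty_i)$, where the $y_i$ have $2$-power order, the largest
order being $m'\geq8$. Cancel all pairs of opposite $y_i$. By Lemma \ref{bern},
the remaining $y_i$ of order $m'$ fall into pairs $\{y,y+\frac12\}$. Each pair can
be replaced by $2y$, because $B(y)+B(y+\frac12)=B(2y)$. This process lowers both
$m'$ and the number of terms. Starting from $\alpha$, we arrive at a sum of at most
three terms with $4y_i=0$. Then $|e_\alpha(t)|\leq\frac34$, a contradiction.

The case $\ell=3$, $p\geq5$.

Here $|x(t)|\leq\frac12$ and $\gamma\neq0$ has odd order. So
$x(t)=B(t\gamma+\frac12)=B(2t\gamma)-B(t\gamma)$, and (\ref{rec}) gives
$$e_{3\alpha}(t)=3B(2t\gamma)-3B(t\gamma)-B(6t\gamma)+B(3t\gamma).$$
By (\ref{prim}), $\gamma$ has order $m$. Let $\nu'$ be the odd function attached to
the right hand side in the same way as $\nu_\alpha$ is attached to $e_\alpha$.
We apply Lemma \ref{bern} to $\nu_{3\alpha}-\nu'$, noting that
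$\sum_y|\nu_{3\alpha}(y)|=8$.

If $m=p$, then $\nu_{3\alpha}=\nu'$. But the sum of $|\nu'|$ over the four points
$\pm\gamma,\pm2\gamma$ is $10$ for $p=7$ and $12$ for other $p$, a contradiction.

If $m>p$, let $C$ be one of the four distinct cosets of $\frac1p\Z/\Z$ that contain
$\pm\gamma$, $\pm2\gamma$. The function $\nu'$ is non-zero at no more than two of the
$p$ points of $C$, and equals $\pm3$ at one of them. Since $\nu_{3\alpha}-\nu'$ is
constant on $C$, we get $\sum_{y\in C}|\nu_{3\alpha}(y)|\geq3$, whether the constant
is zero or not. The total is at least $12$, again a contradiction.

The case $\ell=2$, $\gamma=0$.

Here $x(t)\in\{-1,0,1\}$. If $x(t)\neq0$, then (\ref{rec}) forces $x(2t)=x(t)$.
Since doubling permutes $(\Z/m)^*$, we have $x(2t)=x(t)$ for all $t$, and hence
$e_\alpha(2t)=e_\alpha(t)$.

If $p=3$ or $5$, then $-1$ is a power of $2$ modulo $m$, so the odd function
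$e_\alpha$ is zero, which is false. If $p=7<m$, then $1+m/7$ is a power of $2$ modulo
$m$, contradicting (\ref{prim}). If $m=7$ or $p\geq11$, apply Lemma \ref{bern} to
$\nu_{2\alpha}-\nu_\alpha$. This function is positive at no more than $8$ points, so
it vanishes on the elements of order $m$. Thus doubling permutes the entries of
$\alpha$ of order $m$, and the order of $2$ modulo $m$ is at most $4$. This leaves
only $m=7$, where four entries cannot be divided into cycles of length three. QED

\section{A criterion for $\Br(D)=\Br_1(D)$}

In this section $k=\Q$ and, except in the last example, $d=p^n\geq4$.

\begin{theo} \label{ppart}
If $p\geq5$, or if $p\leq3$ and $p\notin H_D$, then $\Br(D)/\Br_1(D)$ has no $p$-torsion.
\end{theo}
{\em Proof} We have $\rho_p\notin L_D$, by Lemma \ref{kur} if $p\geq5$ and by
assumption otherwise. Choose $\sigma$ fixing $L_D$ and moving $\rho_p$, and apply
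Propositions \ref{unit} and \ref{p2}. QED

\medskip

For $d=4$ this is a theorem of Ieronymou \cite[Thm.~5.2]{Ier}.

\begin{cor} \label{main}
Let $D$ be a diagonal surface over $\Q$ of prime power degree $d\geq4$. If
$\Sigma_d\cap H_D=\emptyset$, then $\Br(D)=\Br_1(D)$.
\end{cor}
{\em Proof} By Theorem \ref{ppart} the quotient has no $p$-torsion. Suppose that it
has $\ell$-torsion for a prime $\ell\neq p$. By Proposition \ref{p1} we have
$\psi_\alpha\equiv1\bmod\ell$ for some transcendental $\alpha$. By Propositions
\ref{digits} (c) and \ref{pp}, $A\in\pm\ell^cp^{c'}\Q^{*m}$ for some $c'$, where
$m\nmid c$. Since $\sqrt[m]{A}\in L_D$, the real number $w=\ell^{c/m}p^{c'/m}$ lies
in $L_D$. In each case we find an element of $\Sigma_d\cap H_D$.

If $p\geq5$, then $\ell=2$ and $p^{c'/m}\in L_D$. Hence $\sqrt[p]{2}\in L_D$, so $2\in H_D$.

If $p=3$, then $\ell=2$, and some power of $w$ is $2^{i/3}3^{j/3}$ with
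$(i,j)\not\equiv(0,0)\bmod3$. So $H_D$ contains $2$, $3$, $6$ or $12$.

If $m=4$, we can take $\alpha=(1,1,1,1)/4$, as there is only one transcendental
orbit of this level. By Lemma \ref{list} (c), $-3A$ or $A/5$ is a fourth power in
$\Q(\sqrt{-1})$. So $H_D$ contains $5$, or it contains $3$ and $9$.

If $p=2$ and $m\geq8$, then $\ell=3$. Taking a power of $w$ we find that
$2^y\sqrt3\in L_D$ for some $y\in\Z[\frac12]$, and so $2^{2y}\in L_D$. Unless
$2\in H_D$, this implies $4y\in\Z$. Since $\sqrt2\in L_D$, we conclude that $\sqrt3$ or
$\sqrt[4]{2}\sqrt3$ lies in $L_D$. So $H_D$ contains $9$ or $18$. QED

\medskip

The set $\{2,3,5\}$ does not suffice for $d=8$. For $\alpha=(1,1,3,3)/8$, two
applications of (\ref{gauss}) give $g(\chi)^8\equiv\chi(3)^{-2}\bmod3$, whence
$j_\alpha\equiv\chi(3)^6g(\chi)^8\equiv\chi(81)\bmod3$. By Proposition \ref{p1}, the
transcendental Brauer group of $x_0^8+81x_1^8+x_2^8+x_3^8=0$ has $3$-torsion. Here
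$L_D$ is abelian over $\Q$, so $H_D$ contains none of $2,3,5$.

For general $d$ even the Fermat surface can have transcendental classes. Take
$d=15$ and $\alpha=(1,2,4,8)/15$, so that $e_\alpha(1)=-1$. By (\ref{gauss}) we have
$j_\alpha^2\equiv j_\alpha\bmod2$, hence $j_\alpha\equiv1\bmod2$. By Proposition \ref{p1},
$\Br(D)\neq\Br_1(D)$ for $x_0^{15}+x_1^{15}+x_2^{15}+x_3^{15}=0$.

\section{The exponent and the order of $\Br(D)/\Br_1(D)$}

\begin{theo} \label{210}
For a diagonal surface $D$ over $\Q$ of any degree $d$, the prime-to-$d$ part of
$\Br(D)/\Br_1(D)$ is killed by $210=2\cdot3\cdot5\cdot7$. No smaller positive integer
has this property for all $D$.
\end{theo}
{\em Proof} The bound follows from Propositions \ref{p1} and \ref{digits} (b), (d).
By Lemma \ref{list} and Proposition \ref{p1}, for suitable $a_1$ the prime $2$ occurs
in degree $5$, and the primes $3$ and $5$ occur in degree $4$.

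For the prime $7$ take $\alpha=(1,1,2,2)/6$. The duplication formula
$g(\chi)g(\chi^4)=\chi(4)^{-1}g(\chi^2)g(\chi^3)$ gives
$j_\alpha=\chi(-4)g(\chi^2)^6/q^3$. Modulo $7$ we have
$g(\chi^2)^6\equiv\chi(7)^{-2}$ and $q^3\equiv\chi^3(-7)$, so $j_\alpha\equiv\chi(28)$.
Thus $7$ occurs for $x_0^6+28x_1^6+x_2^6+x_3^6=0$. QED

\medskip

To find the exact group we solve the congruence of Proposition \ref{digits} (a)
for $\ell=2$.

\begin{lem} \label{rigid}
There is a constant $p_0>7$ with the following property. Let $\alpha$ be
indecomposable of level $m$, a power of a prime $p\geq p_0$. Suppose that for some
$\gamma\in\frac1m\Z/\Z$
$$\sum_{v\geq1}2^{-v}e_\alpha(2^vt)\equiv t\gamma\bmod1\qquad
\text{for all } t\in(\Z/m)^*.$$
Then $\alpha$ is a permutation of a vector $(y,y,2y,-4y)$.
\end{lem}
{\em Proof} Put $\Phi(y)=\sum_{v\geq1}2^{-v}B(2^vy)$. This function on $\R/\Z$ has
one-sided limits everywhere. It is continuous except at the points of $2$-power
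order. At a point of order $2^v>1$ it jumps by $-2^{1-v}$.

Suppose that there is a sequence of counterexamples $z=(\alpha,\gamma)\in(\R/\Z)^5$
with $p\to\infty$. After passing to a subsequence, each character of $(\R/\Z)^5$
kills either almost all of the $z$ or only finitely many. The characters of the
first kind form a subgroup $\Lambda\subset\Z^5$, which is saturated because
$p\to\infty$. Its annihilator $Y$ is therefore a connected torus, and it contains
almost all of the $z$.

If a character does not kill $z$, then its mean over the orbit
$\{tz:t\in(\Z/m)^*\}$ has absolute value at most $1/(p-1)$. By Weyl's criterion these
orbits become equidistributed in $Y$. By continuity,
\begin{equation}
\Phi(y_0)+\Phi(y_1)+\Phi(y_2)+\Phi(y_3)\equiv y_4\bmod1 \label{lim}
\end{equation}
at every point of $Y$ with $y_0,\ldots,y_3$ irrational.

Consider the following conditions on $(y_0,\ldots,y_3)$: a given entry is zero; two
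given entries are opposite; the vector is a given permutation of some
$(y,y,2y,-4y)$. Each of them defines a closed subgroup that does not contain $Y$.
As $Y$ is connected, it has a one-parameter subgroup $s\mapsto(n_0s,\ldots,n_4s)$,
with $n_i\in\Z$, such that $(n_0,\ldots,n_3)$ satisfies none of these conditions.
We have $n_0+n_1+n_2+n_3=0$, and no non-empty proper subsum vanishes.

By (\ref{lim}), all jumps of the function $s\mapsto\sum_{i\leq3}\Phi(n_is)$ are
integers. Let $o$ be the largest of the odd parts of $|n_0|,\ldots,|n_3|$, and let
$I$ be the set of indices where it is attained. For large $v$ the jump at
$s=1/(2^vo)$ equals $-2^{1-v}\sum_{i\in I}n_i/o$. Hence $\sum_{i\in I}n_i=0$, so
$I=\{0,1,2,3\}$.

Thus each $n_i$ is $\pm o$ times a power of $2$. The least value of $|n_i|$ is taken an
even number of times, always with the same sign, hence exactly twice. Say
$n_0=n_1$. Then $2n_0+n_2+n_3=0$ shows that $n_2$ or $n_3$ is $\pm2n_0$. The sign must be
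$+$, and the remaining entry is $-4n_0$. This contradicts the choice of the $n_i$. QED

\begin{cor} \label{exact}
Let $D$ be a diagonal surface over $\Q$ of degree $d=p^n$, where $p\geq5$.

{\rm (i)} The group $\Br(D)/\Br_1(D)$ is killed by $2$. It is non-zero for the surface
{\rm (\ref{E})}.

{\rm (ii)} If $p\geq p_0$, then $\Br(D)/\Br_1(D)\simeq(\Z/2)^r$, where $r$ is the number of
triples {\rm (\ref{r})}.

{\rm (iii)} If $p\geq p_0$, then the order of $\Br(D)/\Br_1(D)$ is at most $2^{6n}$, with
equality for the surface {\rm (\ref{E})}.

{\rm (iv)} If $d$ is prime, then the order of $\Br(D)/\Br_1(D)$ is bounded by an absolute
constant.
\end{cor}
{\em Proof} The first statement of (i) follows from Theorem \ref{ppart} and Propositions
\ref{p1}, \ref{digits} (b) and \ref{pp}. They also show that the dimension of our group
over $\F_2$ is the number of transcendental orbits with $\psi_\alpha\equiv1\bmod2$.

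To a triple $(i,j,m)$ with $i\neq j$ and $1<m\mid d$ attach the transcendental character
with $\alpha_i=2/m$, $\alpha_j=-4/m$ and the other two entries $1/m$. By Lemma
\ref{list} (a) and Chebotarev's theorem, $\psi_\alpha\equiv1\bmod2$ if and only if $64A$
is an $m$-th power in $K$. For odd $m$ we have $\H^1(\Gal(K/\Q),\mu_m)=0$, so this
means that $64A\in\Q^{*m}$. This is the last condition in (\ref{r}). For the surface
(\ref{E}) it holds whenever $i,j\in\{1,2,3\}$, which completes the proof of (i).

(ii) For $p\geq7$ different triples give different orbits. By Proposition
\ref{digits} (a) and Lemma \ref{rigid}, no other orbit contributes.

(iii) If $(i,j,m)$ satisfies (\ref{r}), then so does $(i,j,p)$. So it is enough to show
that there are at most six triples with $m=p$. Put $w_i=v_2(a_i)+w\in\F_p$, where
$w$ is chosen so that $\sum w_i=-6$. Then (\ref{r}) implies $w_i=5w_j$. Suppose that
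exactly $b$ of the $w_i$ vanish, so that $b\leq3$. Since $5\neq0$ and $25\neq1$ in $\F_p$,
the number of pairs $(i,j)$ is at most $b(b-1)+\binom{4-b}{2}\leq6$. We have already
found $6n$ triples for (\ref{E}).

(iv) This follows from (i) and (iii), since for the primes $d<p_0$ there are only
finitely many characters $\alpha$. QED

\medskip

We finish with the case of number fields.

\begin{theo} \label{nf}
For every $N$ there is a positive integer $C(N)$ with the following property. Let $D$ be
a diagonal surface of degree $d$ over a number field $k$ with $[k:\Q]\leq N$. Then
$C(N)$ kills the prime-to-$d$ part of $\Br(\ov D)^{\Ga_k}$. If $d$ is a power of a prime
$p>2N+1$, then $C(N)$ kills $\Br(D)/\Br_1(D)$.
\end{theo}
{\em Proof} The second statement follows from the first, because by Lemma \ref{kur} and
Propositions \ref{unit} and \ref{p2} there is no $p$-torsion.

Suppose that $\Br(\ov D)^{\Ga_k}$ has an element of order $\ell^s>1$, where $\ell\nmid d$.
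The decomposition in the proof of Proposition \ref{p1} is valid over $k$. It shows that
$\psi_\alpha\equiv1\bmod\lambda^s$ on $\Ga_{kK}$, for some transcendental $\alpha$ and
some prime $\lambda\mid\ell$ of $K$. For integers $\beta$ of $kK$, prime to $\ell$ and
congruent to $1$ modulo $M$, formula (\ref{hecke}) becomes
$$\psi_\alpha((\beta))=({\rm N}_{kK/K}\,\beta)^{-\theta}
\prod_{\fL\mid\ell}\chi_\fL(\beta)^{-v_\fL(A)}.$$
Take $\beta=1+\ell^2y$, with $y\in M\O$ as in the proof of Proposition \ref{digits} (b).
The right hand side is then $\beta^{-[kK:K]\theta}$, and $v_\lambda(\beta^\theta-1)=2$.
Hence $s\leq2+v_\ell([kK:K])$, so $\ell^s\leq N\ell^2$. It remains to bound $\ell$, and
we may assume that $\ell>6N$.

By (\ref{rec}) there is a $t$ with $x(t)\neq0$. Let $\fL$ be a prime of $kK$ over
$\lambda'=\sigma_t\lambda$. Its ramification index $\varepsilon$ over $\ell$ is at most $N$.
Let $\beta$ generate the multiplicative group of the residue field of $\fL$, and be
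congruent to $1$ at the other primes over $\ell$. The norm of its residue is a generator
$b$ of $(\O/\lambda')^*$. We have ${\rm N}_{kK/K}\,\beta\equiv b^\varepsilon\bmod\lambda'$ and
$\chi_\fL(\beta)=\chi_{\lambda'}(b)$. Apply $\sigma_t$ and reduce modulo $\lambda'$, as in
the proof of Proposition \ref{digits} (a). This gives
$\varepsilon x(t)\equiv\gamma\bmod1$, where now $\gamma=-v_\fL(A)t/m$.

Let $U\subset(\Z/m)^*$ be the image of $\Gal(kK/k)$; its index is at most $N$. Replacing
$\fL$ by a conjugate over $k$ changes neither $\varepsilon$ nor $v_\fL(A)$. Hence
$\varepsilon x(ut)\equiv u\gamma\bmod1$ for all $u\in U$. It follows that $\gamma$ has order
$h>1$, and that every $u\gamma$ is within $N/(\ell-1)\leq\frac16$ of an integer.

So the mean of $\exp(2\pi\sqrt{-1}u\gamma)$ over $U$ has real part at least $\frac12$. This
mean is $1/\varphi(h)$ times a sum of at most $N$ Gauss sums modulo $h$, each of absolute
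value at most $\sqrt h$. (Here $\varphi$ is Euler's function.) Thus
$\varphi(h)\leq2N\sqrt h$, which bounds $h$ in terms of $N$. Finally,
$1/h\leq N/(\ell-1)$ bounds $\ell$. QED

\appendix

\section{A torsion free quotient of the group ring}

The following statement was used in Proposition \ref{p2}. Related modules appear in
Degtyarev's work on the lattice generated by the lines of a Fermat surface \cite{De}.

\begin{theo} \label{tf}
If $d=p^n\geq4$, then $(R/\Pi R)\otimes\Z_p$ is torsion free.
\end{theo}
{\em Proof} Put $s=d-1$. Let $\delta=1$ if $p=2$, and $\delta=0$ otherwise. The rank of
$R/\Pi R$ is the number of decomposable characters in $\fA$, which is $3s^2-3s+\delta$ by
inclusion and exclusion. It is enough to show that $V=R/(p,\Pi)$ has dimension at most
$3s^2-3s+\delta$ over $\F_p$.

Consider the regular local ring
$$S=\F_p[[u_0-1,\ldots,u_3-1]]/(u_0u_1u_2u_3-1).$$
The elements $\pi_j=u_0u_j-1$, for $j=1,2,3$, are pairwise non-associate primes of $S$.
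In characteristic $p$ we have $\phi(u)=(u-1)^s$ and $\phi(u^{-1})=u^{-s}\phi(u)$. Thus
$V=S/(J,\pi_1\pi_2\pi_3)$, where $J=(\phi(u_0),\ldots,\phi(u_3))$. Put
$$V_1=V/\pi_1V,\qquad V_2=\pi_1V/\pi_1\pi_2V,\qquad V_3=\pi_1\pi_2V.$$
Each $V_j$ is a cyclic module over $S/\pi_j$, a power series ring in two variables. If
such a module is killed by two series whose leading forms are coprime, of degrees $a$
and $b$, then its dimension is at most $ab$.

The module $V_1$ is killed by $(u_0-1)^s$ and $(u_2-1)^s$, so $\dim V_1\leq s^2$.

Let $f(u,v)=(\phi(u)-\phi(v))/(u-v)$. This is a form of degree $s-1$ in $u-1$ and $v-1$,
coprime to $u-1$. Since $\pi_j=u_j(u_0-u_j^{-1})$, we have
\begin{equation}
\pi_jf(u_0,u_j^{-1})\in J. \label{dd}
\end{equation}
Hence $V_2$ is killed by $(u_0-1)^s$ and $f(u_0,u_1^{-1})$, so $\dim V_2\leq s(s-1)$.

To bound $V_3$ consider
$$E=\phi(u_0)-u_0^s\phi(u_1)-u_0^s\phi(u_2)+(u_0/u_3)^s\phi(u_3)\ \in\ J.$$
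Modulo $\pi_1$ we have $u_1=u_0^{-1}$ and $u_3=u_2^{-1}$, so $E$ vanishes. By symmetry it
also vanishes modulo $\pi_2$. Therefore $E=\pi_1\pi_2Q$ for some $Q\in S$, and $Q$ kills $V_3$.

We now work in $S/\pi_3=\F_p[[X,Y]]$, where $X=u_0-1$, $Y=u_1-1$, $u_3=u_0^{-1}$ and
$u_2=u_1^{-1}$. Here $\pi_1\pi_2$ has leading form $X^2-Y^2$, and
$$E=u_0^s\left((1+u_0^{-s})X^s-(1+u_1^{-s})Y^s\right).$$

If $p$ is odd, then $Q$ has leading form $2(X^s-Y^s)/(X^2-Y^2)$. This is coprime to $X^s$,
which also kills $V_3$. So $\dim V_3\leq s(s-2)$.

If $p=2$, then $E$ has leading form $X^d-Y^d$, and $Q$ has leading form $(X+Y)^{s-1}$. By
(\ref{dd}), $V_3$ is also killed by $f(u_0,u_2^{-1})=(X^s-Y^s)/(X-Y)$. This is coprime to
$X+Y$ because $s$ is odd. So $\dim V_3\leq(s-1)^2$.

In both cases $\dim V\leq s^2+s(s-1)+s(s-2)+\delta=3s^2-3s+\delta$. QED

\end{document}
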